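# A zero–one law for cloaking and superlensing of finite-size bodies by complementary media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a body of fixed size and arbitrary Lipschitz shape in three negative-index devices: the anomalous-resonance cloak, the superlens, and the cloak containing an anti-object. In two dimensions we determine the limit of the exterior field as the loss vanishes, apart from one borderline case for the third device. The body is either perfectly invisible or perfectly visible. The alternative is decided by the sign of the normal derivative of one harmonic function. It depends neither on the frequency nor on the material, provided the material jumps at the boundary of the body. For the first two devices, the same planar criterion governs solids of revolution in three dimensions, away from its borderline case. In both dimensions, every point of the Milton–Nicorovici cloaking region has a neighbourhood in which arbitrary objects are cloaked.

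## 1. Introduction

### 1.1 The problem

Let $d\in\{2,3\}$ and $k\ge0$. Let $\Omega_1\Subset\Omega_2\Subset\Omega_3\subset\mathbb R^d$ be smooth bounded domains diffeomorphic to balls. Put $\Gamma_j=\partial\Omega_j$ and $\mathcal A=\Omega_3\setminus\overline\Omega_2$. We call $\Omega_1$ the *core* and $\Omega_2\setminus\overline\Omega_1$ the *shell*. As in [11], fix diffeomorphisms
$$F_1:\overline\Omega_2\setminus\Omega_1\to\overline{\mathcal A},\qquad F_2:\overline\Omega_1\to\overline\Omega_3,$$
with $F_1=\mathrm{id}$ on $\Gamma_2$ and $F_1=F_2$ on $\Gamma_1$. Coefficients are pushed forward by
$$F_*(A,\Sigma)=\Big(\frac{DF\,A\,DF^T}{|\det DF|},\frac{\Sigma}{|\det DF|}\Big)\circ F^{-1}.$$

A *body* is a connected Lipschitz open set $D\Subset\mathcal A$ with connected complement. A *medium* is a pair $m=(a,\sigma)$ of real bounded coefficients, with $a$ symmetric and uniformly elliptic, that equals $\mathrm{vac}=(I,1)$ outside $D$. Put $L_m=\operatorname{div}(a\nabla\,\cdot)+k^2\sigma$.

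Sources $f\in L^2$ have compact support outside $\overline\Omega_3$, with $\int f=0$ if $d=2$ and $k=0$. For $k=0$, "outgoing" means tending to zero at infinity. We write $U[m]$ for the outgoing solution of $L_mU=-f$. We require media to have unique outgoing solutions. This is automatic if $d=2$, if $k=0$, or if $a|_D$ is Lipschitz.

Three media $(m_0,m_1,m_2)$ define a *device* $(A,\Sigma)$ by
$$(A,\Sigma)=m_0\ \text{outside }\Omega_2,\qquad F_{1*}(A,\Sigma)=m_1\ \text{in }\mathcal A,\qquad F_{2*}(A,\Sigma)=m_2\ \text{in }\Omega_3 .$$
Let $\varepsilon_\delta=-1-i\delta$ in the shell and $\varepsilon_\delta=1$ elsewhere. We study the outgoing solution of
$$\operatorname{div}(\varepsilon_\delta A\nabla u_\delta)+k^2\varepsilon_0\Sigma u_\delta=-f\qquad\text{as }\delta\downarrow0. \tag{1}$$

We say that the device **acts as** a medium $\tilde m$ if, for every $f$, equation (1) is uniquely solvable for small $\delta$ and
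$$u_\delta\to U[\tilde m]\ \text{ in }H^1_{\rm loc}(\mathbb R^d\setminus\Omega_3),\qquad \delta\|u_\delta\|^2_{H^1(\Omega_3)}\to0 .$$

The shell is assumed complementary to one of its neighbours. The remaining medium $m'$ lies either in the exterior or in the core:
$$\textbf{(E)}\quad (m_0,m_1,m_2)=(m',m,m),\qquad\qquad \textbf{(C)}\quad (m_0,m_1,m_2)=(m,m,m').$$
The principle that complementary layers cancel [19] predicts that the device acts as $m'$. For an object with medium $o$, the main examples are:

- $(o,\mathrm{vac},\mathrm{vac})$: an object beside the lens, the setting of cloaking by anomalous resonance [10];
- $(\mathrm{vac},\mathrm{vac},o)$: an object in the core, which a superlens should image at $D$ [18, 19];
- $(o,o,\mathrm{vac})$: an object with its anti-object in the shell, the cloak of Lai, Chen, Zhang and Chan [7].

The geometry is *round* if $\Omega_2,\Omega_3$ are balls centred at $0$, with radii $r_2<r_3$. The *critical radius* is then $r_*=\sqrt{r_2r_3}$. The classical annulus of permittivity $-1-i\delta$ is the round case with $d=2$, $k=0$, $F_1$ an inversion and $F_2$ a dilation.

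### 1.2 Previous results

Nguyen [11] proved the cancellation principle when $u_\delta$ stays bounded in $H^1$. In our setting boundedness forces $U[m']=U[m]$ outside $D$, so it excludes any object that actually scatters the field.

Milton and Nicorovici [10] showed that finitely many polarizable point dipoles in $\{r_2<|x|<r_*\}$ are cloaked, and raised the question of objects of finite size. Prescribed sources are treated in [2, 6, 13]. Bouchitté and Schweizer [3] treated an inclusion whose radius shrinks with $\delta$. Computations by Bruno and Lintner [4] indicated substantial cloaking of small bodies, but no perfect cloaking of bodies of arbitrary size. See [9] for a review.

The strongest results I know for objects of fixed size are the following.

- Nguyen [15] proved that, for the round two-dimensional lens, arbitrary objects in a sufficiently small neighbourhood of a point of $\Gamma_1$ or $\Gamma_2$ are cloaked. He treated special three-dimensional structures there as well. In [16] he treated Maxwell's equations in general doubly complementary media, for objects of small cross-section close to the shell.
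- Variants of the anti-object cloak work for objects confined to a layer around the shell that is thin relative to $\mathcal A$ [14, 17]. That cloak can fail for small objects touching $\Gamma_3$ [15].
- Superlensing holds for a modified lens that keeps the object far from the shell [12].

These conditions are only sufficient. They do not say whether the exterior field has a limit for a general body, or which bodies are cloaked.

### 1.3 New results

Theorems 1 and 2 use the jump condition familiar from inverse scattering:

**(J)** For some $c_0>0$, either $a'-a\ge c_0I$ or $a'-a\le-c_0I$ throughout the part of $D$ near $\partial D$.

Here $m=(a,\sigma)$ and $m'=(a',\sigma')$. There is no sign condition deeper inside $D$, and none on $\sigma'-\sigma$.

For $d=2$, let $\psi=\psi_D\in C(\overline{\mathcal A})$ be defined by
$$\Delta\psi=0\ \text{in }\mathcal A\setminus\overline D,\qquad \psi=1\ \text{on }\Gamma_2,\qquad \psi=0\ \text{on }\overline D,\qquad\psi=-1\ \text{on }\Gamma_3 .$$
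Put $\psi_*=\psi$ in case (E) and $\psi_*=-\psi$ in case (C). If $\partial D$ is $C^2$ with outer normal $\nu$, then $\psi_*$ is subharmonic in $\mathcal A$ exactly when $\partial_\nu\psi_*\ge0$ on $\partial D$.

**Theorem 1.** *Let $d=2$, $k\ge0$, and assume (J).*

*(a) If $\psi_*$ is not subharmonic in $\mathcal A$, the device acts as $m'$.*

*(b) Suppose $\psi_*$ is subharmonic in $\mathcal A$. If $m\neq\mathrm{vac}$, suppose also that $\psi_*>0$ at all points outside $\overline D$ sufficiently close to $D$. Then the device acts as $m$.*

For a smooth body the theorem gives this table.

| Device | $\partial_\nu\psi\ge0$ | $\partial_\nu\psi$ changes sign | $\partial_\nu\psi\le0$ |
|---|---|---|---|
| object beside the lens | cloaked | fully visible | fully visible |
| object in the core | perfectly imaged | perfectly imaged | cloaked |
| object and anti-object | cloaked | cloaked | fully visible if $\partial_\nu\psi<0$ |

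"Fully visible" means that the limit is the field of the object with no device present. The limits in (a) and (b) differ unless $U[m]|_D$ lies in a certain finite-dimensional space (see Lemma 2).

**Theorem 2.** *Let $d=3$, $k\ge 0$ and $m=\mathrm{vac}$. Let the geometry be round and assume (J). Let $K\Subset\mathcal A$ be a smooth solid of revolution about an axis through $0$, whose section $K'$ by a plane containing the axis is a Jordan domain. Let $\psi_*$ be the planar function of $K'$ in the annulus $r_2<|x|<r_3$.*

*(a) If $\min_{\partial K'}\partial_\nu\psi_*<0$ and $D\supset K$, the device acts as $m'$.*

*(b) If $\min_{\partial K'}\partial_\nu\psi_*>0$ and $D\subset K$, the device acts as $\mathrm{vac}$.*

For $D=K$ this decides every case except $\min\partial_\nu\psi_*=0$. The next theorem needs no jump condition, so it allows any shape, or any cluster of objects, inside the ball.

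**Theorem 3.** *Let $d\in\{2,3\}$, let the geometry be round, and let $r_2<|x_0|<r_*$. There is $r_0>0$, depending only on $r_2,r_3,|x_0|$, with the following property. For $D=B(x_0,r_0)$, every $k\ge0$ and every medium $o$, the device $(o,\mathrm{vac},\mathrm{vac})$ acts as $\mathrm{vac}$.*

So the critical radius predicts correctly that small objects are cloaked. For larger objects the prediction fails.

**Corollary.** *Let $d=2$, let the geometry be round, and assume (J).*

1. *A body whose closure meets $\{|x|\ge r_*\}$ is fully visible beside the lens.*
2. *A body whose closure meets $\{|x|\le r_*\}$ is cloaked by its anti-object, and is perfectly imaged by the superlens.*
3. *Some discs compactly contained in $\{r_2<|x|<r_*\}$ are fully visible beside the lens.*

*Proof.* Let $\psi^0=\log(r_*/|x|)/\log(r_*/r_2)$. If $\psi$ is subharmonic, the strong maximum principle gives $\psi<\psi^0$ in $\mathcal A$. Hence $\overline D\subset\{|x|<r_*\}$. This proves 1, and 2 is symmetric.

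For 3, let $D$ be a disc whose diameter is the radial segment from $r_2+\epsilon$ to $r_*-\epsilon$. For small $\epsilon$ it contains a fixed disc $D_0$. If $\psi_D$ were subharmonic, then $\psi_D\le\psi_{D_0}$, so $\psi_{D_0}\ge0$ on $\overline D$. But $\psi_{D_0}<\psi^0=0$ on $|x|=r_*$. This is a contradiction for small $\epsilon$. ∎

**Method.** Put $N=\frac12\log(1/\delta)$. We first unfold the problem, using Nguyen's reflections and his removal of the localized singularity [11, 14]. An energy identity then controls the field on the body uniformly in $\delta$, although it may have size $e^N$ elsewhere. This reduces the problem to two questions about the growth rates $N^{-1}\log|q|$ of sequences of solutions $q$. These rates are subharmonic, as in Bernstein–Walsh approximation theory. The two questions are answered by the barriers $\psi_*$ and $-\psi_*$, which is why the answers meet.

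## 2. Unfolding and an energy identity

From now on either $d=2$ or $m=\mathrm{vac}$, so $L_m$ has the unique continuation property [1]. We write $\|\cdot\|_G$ for the $H^1(G)$ norm.

Fix a large ball $\Omega$ centred at $0$ and containing $\overline\Omega_3\cup\operatorname{supp}f$. The outgoing condition is encoded by the form $t(u,\phi)=-\int_{\partial\Omega}(\Lambda u)\bar\phi$, where $\Lambda$ is the exterior Dirichlet-to-Neumann map. If $d=2$ and $k=0$, we add $\int_{\partial\Omega}u\int_{\partial\Omega}\bar\phi$ to $t$. Since $\int f=0$, this selects the decaying solution. In all cases
$$\operatorname{Re}t(u,u)\ge0\ge\operatorname{Im}t(u,u).$$

Define
$$E_G(u,\phi)=\int_G (a\nabla u\cdot\nabla\bar\phi-k^2\sigma u\bar\phi),\qquad E=E_\Omega+t,\qquad b(u,\phi)=\int_{\mathcal A}a\nabla u\cdot\nabla\bar\phi,$$
$$c(u,\phi)=\int_D\big((a'-a)\nabla u\cdot\nabla\bar\phi-k^2(\sigma'-\sigma)u\bar\phi\big).$$
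The forms $E$ and $E+c$ are invertible on $H^1(\Omega)$. The form of (1), multiplied by $\delta/2+i$, is coercive up to a compact term. So uniqueness for (1) implies existence.

For $u\in H^1(\Omega)$ put $u_0=u|_{\Omega\setminus\Omega_2}$, $u_1=u\circ F_1^{-1}$ and $u_2=u\circ F_2^{-1}$. Set
$$w=u_0\ \text{outside }\Omega_3,\qquad w=u_0-u_1+u_2\ \text{in }\mathcal A,\qquad w=u_2\ \text{in }\Omega_2 .$$
The following notation treats the two cases together.

| | $v$ | $\alpha$ | $\beta$ | $O_+$ | $O_-$ |
|---|---|---|---|---|---|
| (E) | $u_0$ | $u_0-u_1$ | $u_2-u_1$ | $\Omega_2$ | $\Omega\setminus\overline\Omega_3$ |
| (C) | $u_2$ | $u_2-u_1$ | $u_0-u_1$ | $\Omega\setminus\overline\Omega_3$ | $\Omega_2$ |

Let $\Gamma_\pm=\partial O_\pm\cap\partial\mathcal A$ and $\mathcal A_\pm=\mathcal A\cup\Gamma_\pm\cup O_\pm$. Note that $\psi_*=\pm1$ on $\Gamma_\pm$. On $\mathcal A$ we have
$$v=w-\beta,\qquad u_1=w-\alpha-\beta,$$
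and the remaining one of $u_0,u_2$ equals $w-\alpha$. Hence $u\mapsto(w,\alpha,\beta)$ is an isomorphism onto the space of triples in $H^1(\Omega)\times H^1(\mathcal A)^2$ with $\alpha|_{\Gamma_+}=0$ and $\beta|_{\Gamma_-}=0$.

Change variables in the weak form of (1), with test function $u'$. This gives
$$E_{\Omega\setminus\Omega_2}(u_0,u_0')+t(u_0,u_0')-E_{\mathcal A}(u_1,u_1')+E_{\Omega_3}(u_2,u_2')+c(v,v')-i\delta b(u_1,u_1')=(f,w').$$
The first four terms add up to $E(w,w')-E_{\mathcal A}(\alpha,\beta')-E_{\mathcal A}(\beta,\alpha')$. Varying $w',\alpha',\beta'$ separately yields
$$\begin{aligned}
E(w,\phi)&=(f,\phi)+i\delta b(u_1,\phi)-c(v,\phi)&&\text{for }\phi\in H^1(\Omega),\\
E_{\mathcal A}(\beta,\phi)&=i\delta b(u_1,\phi)&&\text{for }\phi|_{\Gamma_+}=0,\\
E_{\mathcal A}(\alpha,\phi)&=i\delta b(u_1,\phi)-c(v,\phi)&&\text{for }\phi|_{\Gamma_-}=0 .
\end{aligned}\tag{2}$$
Thus $w=U+\zeta+s$, where
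$$E(U,\cdot)=(f,\cdot),\qquad E(\zeta,\cdot)=i\delta b(u_1,\cdot),\qquad E(s,\cdot)=-c(v,\cdot).$$

Extend $\alpha$ by zero to $O_+$ and $\beta$ by zero to $O_-$. Put
$$q=\beta-\zeta,\qquad z=\alpha-\zeta,\qquad y=z-s,\qquad h=(U-q)|_D .$$
By (2),
$$L_mq=0\ \text{in }\mathcal A_-,\qquad L_my=0\ \text{in }\mathcal A_+,\qquad v=h+s\ \text{in }D. \tag{3}$$

Let $\mathcal H=\{h\in H^1(D):L_mh=0\}$. For $h,h'\in\mathcal H$, define $Sh\in H^1(\Omega)$ and $T(h,h')$ by
$$E(Sh,\cdot)=-c(h+Sh,\cdot),\qquad T(h,h')=c(h+Sh,h').$$
So $Sh$ is the field scattered by the contrast between $m'$ and $m$ when $h$ is incident. By (3), $s=Sh$. Also $U[m]+S(U[m]|_D)=U[m']$.

Call a sequence of solutions $u$ of (1) *admissible* if $\delta=\delta_n\to0$, the sources are $\tau_nf$ with scalars $\tau_n\to\tau$, and $\|u\|_\Omega=O(\delta^{-1/2})=O(e^N)$. We usually omit the index $n$. For such a sequence $U=\tau_nU[m]$ and $\|\zeta\|_\Omega=O(e^{-N})$. Therefore
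$$\|q\|_{\mathcal A_-}+\|z\|_{\mathcal A_+}+\|y\|_{\mathcal A_+}=O(e^N),\qquad \|q\|_{O_-}+\|z\|_{O_+}=O(e^{-N}). \tag{4}$$

**Lemma 1.** *For an admissible sequence, $\delta^{1/2}\|w\|_\Omega\to0$ and*
$$T(h,h-U)=i\delta\big(b(\alpha,\alpha)+b(\beta,\beta)\big)+o(1). \tag{5}$$
*Consequently, if $\limsup\operatorname{Im}T(h,h-U)\le0$, then $\delta^{1/2}\|u\|_\Omega\to0$.*

*Proof.* Every weak limit of $\delta^{1/2}q$ is an $L_m$-solution in $\mathcal A_-$ that vanishes in $O_-$. So it is zero. By Rellich's theorem and Caccioppoli's inequality, $\delta^{1/2}q\to0$ in $L^2(\mathcal A)$ and in $H^1(D)$. Hence
$$\delta^{1/2}\big(\|\beta\|_{L^2(\mathcal A)}+\|h\|_D+\|s\|_\Omega+\|v\|_D+\|w\|_\Omega\big)\to0 .$$

Test the second equation of (2) with $\alpha$ and conjugate. This gives $E_{\mathcal A}(\alpha,\beta)=-i\delta b(\alpha,u_1)=O(1)$, and therefore
$$\delta b(\alpha,\beta)=\delta E_{\mathcal A}(\alpha,\beta)+\delta k^2\int_{\mathcal A}\sigma\alpha\bar\beta\to0 .$$
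Test the third equation with $\beta$ and use $u_1=w-\alpha-\beta$:
$$c(v,\beta)=i\delta\big(b(u_1,\beta)+b(\alpha,u_1)\big)=-i\delta\big(b(\alpha,\alpha)+b(\beta,\beta)\big)+o(1).$$
On $D$ we have $\beta=U-h+\zeta$, and $c(v,\zeta)\to0$. This proves (5). The last assertion follows from (5) and Poincaré's inequality for $\alpha$ and $\beta$. ∎

## 3. Reduction to two properties of the body

Let $\mathcal N_0=\{h\in\mathcal H:Sh=0\text{ outside }D\}$. The next lemma is of a kind familiar from the factorization method [5].

**Lemma 2.** *(a) If $h^0\in\mathcal N_0$, then $T(h^0,h)=T(h,h^0)=0$ for all $h\in\mathcal H$.*

*(b) Assume (J). If $h_n\rightharpoonup0$ in $\mathcal H$ and $\operatorname{Re}T(h_n,h_n)\to0$, then $h_n\to0$ strongly. In particular $\dim\mathcal N_0<\infty$.*

*Proof.* (a) Extend $h$ and $h^0$ to $H^1(\Omega)$. Put $v=h+Sh$, $s^0=Sh^0$ and $v^0=h^0+s^0$. Since $s^0\in H^1_0(D)$, we have $E(s^0,h)=E(h,s^0)=0$. Thus $T(h^0,h)=-E(s^0,h)=0$. Also
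$$T(h,h^0)=\overline{c(v^0,v)}-c(v,s^0)=-E(v,s^0)+E(Sh,s^0)=-E(h,s^0)=0 .$$

(b) Drop the index, and put $s=Sh$ and $v=h+s$. Then $L_{m'}v=0$ in $D$. By Rellich's theorem $h,s,v\to0$ in $L^2$. By Caccioppoli's inequality $h,v\to0$ in $H^1_{\rm loc}(D)$. The definition of $S$ gives
$$T(h,h)=c(v,v)+E(s,s)=c(h,h)-\overline{(E+c)(s,s)} .$$
If the jump in (J) is positive, the real part of the first expression forces $\nabla v\to0$ and $\nabla s\to0$ in $L^2$. If it is negative, the real part of the second forces $\nabla h\to0$. ∎

Say that $s\in H^1(\Omega)$ is *radiated by $D$* if $E(s,\phi)=0$ for all $\phi\in H^1(\Omega)$ vanishing near $\overline D$. Consider the following two properties, each required for all sequences $N=N_n\to\infty$. Neither involves $m'$.

**(V)** If $L_mq_n=0$ in $\mathcal A_-$ and
$$\|q_n\|_{\mathcal A_-}=O(e^N),\qquad\|q_n\|_{O_-}=O(e^{-N}),\qquad\|q_n\|_D=O(1),$$
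then $q_n\rightharpoonup0$ in $H^1(D)$.

**(H)** Suppose that the $s_n$ are radiated by $D$, that $s_n\rightharpoonup s$ in $H^1(\Omega)$, and that $L_my_n=0$ in $\mathcal A_+$ with
$$\|y_n\|_{\mathcal A_+}=O(e^N),\qquad\|y_n+s_n\|_{O_+}=O(e^{-N}).$$
Then $s=0$ outside $D$.

**Proposition 3.** *Assume (J). If (V) holds, the device acts as $m'$. If (H) holds, it acts as $m$.*

*Proof.* Put $\mathcal N=\{0\}$ in the first case and $\mathcal N=\mathcal N_0$ in the second. Let $h^\perp$ be the orthogonal projection of $h$ onto $\mathcal N^\perp\subset\mathcal H$, and let
$$X=\|h^\perp\|_D+\delta^{1/2}\|u\|_\Omega .$$

*Sequences with $X$ bounded.* Take an admissible sequence with $X$ bounded. Pass to a subsequence with $h^\perp\rightharpoonup h_\infty$.

Under (V), $q=U-h$ is bounded in $H^1(D)$. So (3) and (4) give $h_\infty=\tau U[m]|_D$.

Under (H), apply that property to $y$ and $Sh^\perp$. This is allowed because $y+Sh^\perp=z$ outside $D$. We obtain $h_\infty\in\mathcal N\cap\mathcal N^\perp$, so $h_\infty=0$.

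In both cases $T(h_\infty,h_\infty-\tau U[m])=0$. By weak convergence and Lemma 2(a),
$$T(h^\perp-h_\infty,h^\perp-h_\infty)=T(h,h-U)+o(1).$$
By (5), the real part tends to zero. Lemma 2(b) gives $h^\perp\to h_\infty$ strongly. Hence $T(h,h-U)\to0$, and Lemma 1 gives $\delta^{1/2}\|u\|_\Omega\to0$.

Outside $\Omega_3$ we have
$$u=U+\zeta+Sh^\perp\to\tau U[m]+Sh_\infty .$$
This limit is $\tau U[m']$ under (V) and $\tau U[m]$ under (H). Moreover, if $\tau=0$, then $X\to0$.

*Boundedness of $X$.* Suppose that (1) with zero source had nonzero solutions along a sequence $\delta\to0$. Alternatively, suppose that $X\to\infty$ along a sequence for a fixed source. In either case, division by $X$ gives an admissible sequence with $X=1$ and $\tau=0$. We have just excluded this. So (1) is uniquely solvable for small $\delta$, and $X$ stays bounded. The first part with $\tau=1$ finishes the proof. ∎

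We shall also need a cutoff estimate. Let $s$ be radiated by $D$, let $L_my=0$ in $\mathcal A$, and put $z=y+s$. Let $\chi\in C_c^\infty(\mathcal A)$ be real and equal to $1$ near $\overline D$. Since $s-\chi z=(1-\chi)s-\chi y$,
$$E(s-\chi z,\phi)=\int\nabla\chi\cdot(\bar\phi\nabla z-z\nabla\bar\phi).$$
Invertibility of $E$ gives
$$\|s-\chi z\|_\Omega\le C\|z\|_{\operatorname{supp}\nabla\chi}. \tag{6}$$

## 4. Growth functions

Let $N=N_n\to\infty$, and suppose $\|q_n\|_G=O(e^N)$ on an open set $G$. The *growth function* of $(q_n)$ is
$$g(x)=\lim_{r\to0}\ \limsup_{n\to\infty}\ \frac1N\log\big(\|q_n\|_{B(x,r)}+e^{-N}\big).$$
It is upper semicontinuous, and $-1\le g\le1$. For compact $K\subset G$, a covering argument gives
$$\|q_n\|_K\le \exp\big(N(\max\nolimits_Kg+o(1))\big).$$

Write $Jq=|q|+|\nabla q|$. Where $L_mq_n=0$, Caccioppoli's inequality allows the $L^2$ norm in the definition of $g$. Where $(\Delta+k^2)q_n=0$, interior estimates also allow the supremum of $|q_n|$ or of $Jq_n$.

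**Lemma 4.** *Suppose $L_mq_n=0$ in $G$.*

*(a) If $g\le\ell$ on a Lipschitz open set $G'\subset G$, then $g\le\ell$ on $\overline{G'}\cap G$.*

*(b) The function $g$ is constant near any point where it has a local maximum.*

*Proof.* We use the three-ball inequality [1, Theorem 1.10 and §4], which in the plane needs no regularity of the coefficients. For each $\lambda>1$ there are $C$ and $\vartheta\in(0,1)$ such that solutions satisfy, on all sufficiently small concentric balls,
$$\|q\|_{L^2(B_{\lambda r})}\le C\|q\|_{L^2(B_r)}^\vartheta\|q\|_{L^2(B_{2\lambda r})}^{1-\vartheta}.$$
Hence, for $|x-x'|<\lambda r$,
$$g(x)\le\vartheta\max_{\overline B(x',r)}g+(1-\vartheta)\max_{\overline B(x',2\lambda r)}g. \tag{7}$$

For (a), let $x\in\partial G'\cap G$. The interior cone condition provides balls $\overline B(x',r)\subset G'$ with $|x-x'|<\lambda r$, with $\lambda$ fixed and $r\to0$. By upper semicontinuity, (7) gives $g(x)\le\vartheta\ell+(1-\vartheta)g(x)$.

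For (b), let $R$ be small and suppose $g\le g(x)$ on $B(x,4R)$. If $g(x')<g(x)$ for some $x'\in B(x,R)$, then (7) with small $r$ and $\lambda=R/r$ gives $g(x)<g(x)$. ∎

The next lemma is a vector form of the Carleman–Bers–Vekua similarity principle.

**Lemma 5.** *Let $G$ be an open subset of a fixed disc in $\mathbb R^2$. Let $q\in C^\infty(G)$ satisfy $|\Delta q|\le M\,Jq$. For each $\epsilon>0$ there is a continuous subharmonic function $V$ on $G$ with*
$$|V-\log(Jq+\epsilon)|\le C,$$
*where $C$ depends only on $M$ and the disc.*

*Proof.* Let $W=(q,\bar q,\partial q,\partial\bar q)$, where $\partial$ and $\bar\partial$ are the complex derivatives. Then $|W|$ is comparable to $Jq$, and $|\bar\partial W|\le M'|W|$ with $M'=M'(M)$. Put
$$\rho=|W|^2+\epsilon^2,\qquad \eta=\langle\partial W,W\rangle/\rho,\qquad\theta=\langle\bar\partial W,W\rangle/\rho .$$
Then $|\theta|\le M'$ and $\partial\log\rho=\eta+\bar\theta$. Differentiation and the Cauchy–Schwarz inequality give
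$$\bar\partial\eta-\partial\theta=\Big(\frac{|\partial W|^2}\rho-|\eta|^2\Big)-\Big(\frac{|\bar\partial W|^2}\rho-|\theta|^2\Big)\ge-M'^2 .$$
Hence $\bar\partial\partial\log\rho\ge2\operatorname{Re}\partial\theta-M'^2$.

Let $\Theta$ be the Cauchy transform of $1_G\theta$. It is continuous, it is bounded in terms of $M'$ and the disc, and $\bar\partial\Theta=\theta$ in $G$. Take
$$V=\tfrac12\big(\log\rho-2\operatorname{Re}\Theta+M'^2|x|^2\big).\qquad∎$$

Apply the lemma to a sequence $q_n$ with a common $M$ and with $\epsilon=e^{-N_n}$. Then $g$ is the decreasing limit, as $j\to\infty$, of the upper semicontinuous regularizations of $\sup_{n\ge j}V_n/N_n$. Therefore:

> In the plane, $g$ is subharmonic wherever $|\Delta q_n|\le M\,Jq_n$ holds locally with $M$ independent of $n$. In particular, this holds where $(\Delta+k^2)q_n=0$.

## 5. Proof of Theorem 1

By Proposition 3, it suffices to prove (V) in case (a) and (H) in case (b).

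### 5.1 The function $\psi_*$ near the body

Let $\Xi$ map $\{|\xi|>1\}$ conformally onto $\mathbb C\setminus\overline D$. A Lipschitz Jordan curve is a quasicircle, so $\Xi$ extends to a quasiconformal map of the plane [20, Ch. 5]. In particular, $\Xi$ and $\Xi^{-1}$ are locally Hölder continuous with some exponent $\vartheta\in(0,1]$.

By reflection, $\psi_*\circ\Xi$ extends harmonically from the outside across the unit circle. For small $\varrho\ge0$,
$$\psi_*\big(\Xi((1+\varrho)e^{i\theta})\big)=\varrho\,\lambda(\theta)+O(\varrho^2). \tag{8}$$
The function $\lambda$ is real analytic. It is not identically zero, since $\psi_*\not\equiv0$. So the set
$$Z=\{\Xi(e^{i\theta}):\lambda(\theta)=0\}\subset\partial D$$
is finite. It also follows that $\psi_*$ is $\vartheta$-Hölder continuous on $\overline{\mathcal A}$.

If $\lambda(\theta)<0$ for some $\theta$, then $\psi_*$ has a local maximum at $\Xi(e^{i\theta})$ and is not constant nearby. So it is not subharmonic.

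If $\lambda\ge0$, then $\psi_*\ge0$ near each point of $\partial D\setminus Z$. Hence $\psi_*$ is subharmonic off $Z$. Finite sets are removable for continuous subharmonic functions.

Thus **$\psi_*$ is subharmonic if and only if $\lambda\ge0$.**

### 5.2 Proof of (V) when $\psi_*$ is not subharmonic

Let $q_n$ be as in (V), with growth function $g$. We have $g\le1$ everywhere. By Lemma 4(a), $g\le0$ on $\overline D$ and $g=-1$ on $\Gamma_-$. Since $g$ is subharmonic in $\mathcal A\setminus\overline D$, the maximum principle gives
$$g\le\psi_*\quad\text{in }\mathcal A.$$

Choose $x=\Xi(e^{i\theta})$ with $\lambda(\theta)<0$. Near $x$ we have $g\le0$, with strict inequality outside $\overline D$. Lemma 4(b) therefore excludes $g(x)=0$. By upper semicontinuity, $g<0$ at some point of $D$.

The set $\{g=0\}\cap D$ is closed in $D$, and it is open by Lemma 4(b). So it is empty. Thus $q_n\to0$ in $H^1_{\rm loc}(D)$. Since $q_n$ is bounded in $H^1(D)$, property (V) follows.

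### 5.3 Proof of (H) when $\psi_*>0$ just outside $\overline D$

Let $y_n,s_n$ be as in (H), and put $z_n=y_n+s_n$. Let $g_y$ and $g_z$ be the growth functions of $y_n$ and $z_n$ on $\mathcal A_+$. Put
$$\mu=\max\big(0,\max\nolimits_{\overline D}g_y\big).$$
Since $s_n$ is bounded, $g_z\le\mu$ on $\overline D$. Also $g_z\le1$ everywhere, and $g_z=-1$ on $\Gamma_+$ by Lemma 4(a). The maximum principle gives
$$g_z\le\mu-\psi_*\quad\text{in }\mathcal A\setminus\overline D.$$

Choose $\chi$ in (6) so that $\psi_*\ge\gamma$ on $\operatorname{supp}\nabla\chi$, for some $\gamma\in(0,1)$. Then
$$\|s_n-\chi z_n\|_\Omega\le e^{N(\mu-\gamma+o(1))}.$$
Near $\overline D$ we have $s_n-\chi z_n=-y_n$. Hence $\mu\le\max(0,\mu-\gamma)$, which forces $\mu=0$.

It follows that $s_n\to0$ off $\operatorname{supp}\chi$. The limit $s$ is analytic on the connected set $\Omega\setminus\overline D$, so it vanishes there.

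### 5.4 Proof of (H) in the borderline case

It remains to treat $m=\mathrm{vac}$ with $\lambda\ge0$ and $Z\ne\emptyset$. Here we need estimates that are accurate up to powers of $N$.

Keep $z_n=y_n+s_n$. The distributions $p_n=-(\Delta+k^2)s_n$ are supported in $\overline D$. They converge weakly in $H^{-1}(\mathbb R^2)$ to $p=-(\Delta+k^2)s$. Moreover $-(\Delta+k^2)z_n=p_n$ in $\mathcal A_+$.

**Step 1: a pointwise bound.** We first extend $\psi_*$ to a collar of $\Gamma_+$ inside $O_+$. Define it there as $1+C_1\omega$, where $\omega$ is positive and harmonic in the collar and vanishes on $\Gamma_+$. By Hopf's lemma, the extension is subharmonic if $C_1$ is large. It is still $\vartheta$-Hölder continuous.

Let $r=N^{-2/\vartheta}$. Let $\tilde z$ and $\tilde p$ be the mollifications of $z_n$ and $p_n$ at scale $r$. Then $|\tilde p|\le N^{C_0}$ for some $C_0$.

Let $G_n$ be the region between two curves. The first lies in $O_+$ at distance $2r$ from $\Gamma_+$. The second lies in $\mathcal A$ at distance $2r$ from $\Gamma_-$. On the first curve $J\tilde z\le N^Ce^{-N}$, and on the second $J\tilde z\le N^Ce^N$. Put
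$$K_n=\{x:\operatorname{dist}(x,D)\le r,\ J\tilde z(x)\le N^{C_0}\}.$$

On $G_n\setminus K_n$ we have $|\tilde p|\le J\tilde z$, and hence $|\Delta\tilde z|\le(k^2+1)J\tilde z$. Since $Nr^\vartheta\le1$, on the whole boundary of $G_n\setminus K_n$ we have
$$\log(J\tilde z+e^{-N})+N\psi_*\le C\log N .$$
By Lemma 5 and the subharmonicity of $\psi_*$, the left side differs from a subharmonic function by $O(1)$. The maximum principle gives
$$J\tilde z\le N^Ce^{-N\psi_*}\quad\text{in }G_n\setminus K_n. \tag{9}$$

**Step 2: a contour pinched at $Z$.** Fix a small $\epsilon>0$. Let $\gamma_n$ be the curve
$$x=\Xi\big((1+\varrho)e^{i\theta}\big),\qquad\varrho=\epsilon\lambda(\theta)+1/N .$$
Its distance from $D$ is at least $cN^{-1/\vartheta}>r$. So it lies in $G_n\setminus K_n$ and encloses $\operatorname{supp}\tilde p$. By Cauchy's estimate its length is $O(N)$.

On $\gamma_n$, if $\epsilon$ is small enough, (8) gives
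$$\psi_*\ge\varrho(\varrho-1/N)/\epsilon-C\varrho^2\ge\varrho^2-C'/N .$$
The zeros of $\lambda$ have finite order, and $\Xi$ is Hölder continuous. Hence $\operatorname{dist}(x,Z)\le C\varrho^{\kappa}$ on $\gamma_n$, for some $\kappa>0$.

Let $\eta$ solve $(\Delta+k^2)\eta=0$ in $\Omega$, with all derivatives of order at most $M$ vanishing on $Z$. Green's formula and (9) give
$$\Big|\int\tilde p\,\eta\Big|\le\int_{\gamma_n}J\tilde z\,J\eta\le C_\eta N^C\sup_{\varrho>0}\varrho^{\kappa M}e^{-N\varrho^2}=O\big(N^{C-\kappa M/2}\big).$$
The exponent $C$ does not depend on $M$. Fix $M>2C/\kappa$ and let $n\to\infty$. We get $\langle p,\eta\rangle=0$ for every such $\eta$.

**Step 3: removing $Z$.** By linear algebra, there is a distribution $P$ supported in $Z$ such that $\langle p-P,\eta\rangle=0$ for every Helmholtz solution $\eta$ in $\Omega$.

Let $\Phi$ be the standard fundamental solution of $-(\Delta+k^2)$. Taking $\eta=\Phi(x-\cdot)$ shows that $\Phi*p=\Phi*P$ outside $\overline\Omega$. By analyticity, this holds everywhere outside $\overline D$.

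The function $\Phi*P$ is a finite sum of multipoles centred at points of $Z$. In polar coordinates $(R,\theta)$ about such a point, these are $H^{(1)}_l(kR)e^{il\theta}$ if $k>0$. If $k=0$, they are $\log R$ and $R^{-|l|}e^{il\theta}$ with $l\ne0$.

The gradient of a nonzero finite combination of these functions is not square integrable near the vertex of any open cone at that point. This is seen from the terms with the largest $|l|$. But $\Phi*p\in H^1_{\rm loc}$, and $D$ satisfies the exterior cone condition. So all the multipoles vanish, and $\Phi*p=0$ outside $D$.

Finally, $\Phi*p$ and $s$ solve the same equation for the invertible form $E$. So $s=\Phi*p$, and (H) holds. This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

In three dimensions we replace Lemma 5 by a consequence of Hörmander's Carleman estimate.

**Lemma 6.** *Let $d\in\{2,3\}$, and let $g$ be the growth function of Helmholtz solutions $q_n$ near a point $x^*$. Let $\varphi$ be smooth with $\nabla\varphi(x^*)\neq0$. Suppose the Hessian $\varphi''(x^*)$ has negative trace on every 2-plane containing $\nabla\varphi(x^*)$. Then $g-\varphi$ has no local maximum at $x^*$.*

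*Proof.* Suppose it has one. Since $g\ge-1$ and $\nabla\varphi(x^*)\ne0$, we have $g(x^*)>-1$. Adding $\epsilon|x-x^*|^2$ to $\varphi$ makes the maximum strict and preserves the hypothesis.

That hypothesis is Hörmander's sub-ellipticity condition for the weight $-\varphi$. The Carleman estimate [8, §3] therefore gives
$$\|e^{-N\varphi}\phi\|_{L^2}\le C\|e^{-N\varphi}(\Delta+k^2)\phi\|_{L^2}$$
for large $N$ and all smooth $\phi$ supported in a small ball about $x^*$. Take $\phi=\chi q_n$, where $\chi=1$ near $x^*$. Applying $\limsup N^{-1}\log$ to both sides gives
$$(g-\varphi)(x^*)\le\max_{\operatorname{supp}\nabla\chi}(g-\varphi).$$
This contradicts strictness. ∎

Take the axis of revolution to be the $x_3$-axis. For $l\in\mathbb Z$, let $\Pi_l$ be the projection onto the $l$-th Fourier mode in the angle around it.

**Lemma 7.** *Let $G\subset\mathbb R^3$ be open and invariant under rotations about the axis. Fix $l$, and let $q_n=\Pi_lq_n$ be Helmholtz solutions in $G$ with growth function $g$. Then $g$ is subharmonic on the planar section $G\cap\{x_2=0\}$.*

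*Proof.* The function $g$ is rotation invariant and can be computed from the restrictions of $q_n$ to the section. For $x_1\ne0$ these satisfy
$$\big(\partial_1^2+\partial_3^2+x_1^{-1}\partial_1-l^2x_1^{-2}+k^2\big)q_n=0 .$$
By Lemma 5, $g=g(x_1,x_3)$ is subharmonic off the axis.

Suppose the sub-mean inequality fails on a disc centred on the axis. Then there is a harmonic polynomial $P(x_1,x_3)$, even in $x_1$, with $g<P$ on the boundary circle and $g>P$ at the centre. For small $\epsilon>0$, the function $g-P+\epsilon(x_1^2+x_3^2)$ has an interior maximum. It is strictly subharmonic off the axis, so the maximum lies on the axis. Translate that point to $0$.

By Taylor's formula there are constants $\ell,\kappa_1,\kappa_3$, with $\kappa_3\ne0$ and $\kappa_1+\kappa_3<0$, such that
$$g-(\ell x_3+\kappa_3x_3^2+\kappa_1x_1^2)$$
has a strict local maximum at $0$. Extend the polynomial to $\mathbb R^3$ by rotation. Its Hessian has trace $2(\kappa_1+\kappa_3)<0$ on every plane containing the axis. So Lemma 6 forces $\ell=0$.

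We now translate the test function, a standard device for viscosity solutions. For small $|\xi|$, the function $g-\kappa_3(x_3-\xi)^2-\kappa_1x_1^2$ attains its maximum over a fixed small closed disc at an interior point. As before, this point lies on the axis. By Lemma 6 it is $(0,\xi)$. Thus, for all small $x_1,x_3,\xi$,
$$g(x_1,x_3)\le g(0,\xi)+\kappa_3(x_3-\xi)^2+\kappa_1x_1^2 .$$

Set $x_1=0$ and exchange $x_3$ with $\xi$. This shows that $\kappa_3>0$ and that $g(0,\cdot)$ is constant near $0$. Hence $\kappa_1<0$. Taking $\xi=x_3$ gives $g\le g(0)+\kappa_1x_1^2$ near $0$. This contradicts Lemma 4(b). ∎

*Proof of Theorem 2.* The projection $\Pi_l$ is a contraction on $H^1(G)$ for every rotation-invariant $G$. It commutes with $\Delta$, and $E(\Pi_lu,\phi)=E(u,\Pi_l\phi)$.

(a) Let $q_n$ be as in (V). Since $K\subset D$, the functions $\Pi_lq_n$ satisfy the same hypotheses with $K$ in place of $D$. By Lemma 7, the maximum principle of §5.2 applies in the planar section. Lemma 4 applies in $\mathbb R^3$. So §5.2 gives $\Pi_lq_n\rightharpoonup0$ in $H^1(K)$ for every $l$.

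Every weak limit of $q_n$ in $H^1(D)$ therefore vanishes on $K$, and by analyticity on $D$. Thus (V) holds.

(b) Let $y_n,s_n$ be as in (H). Since $D\subset K$, the functions $\Pi_ls_n$ are radiated by $K$. Apply §5.3 to $\Pi_ly_n$ and $\Pi_ls_n$, using Lemma 7 and a rotation-invariant cutoff. It gives $\Pi_ls=0$ outside $K$ for every $l$.

So $s=0$ outside $K$, and by analyticity outside $D$. Thus (H) holds.

Proposition 3 completes the proof. ∎

## 7. Proof of Theorem 3

We are in case (E), with $m=\mathrm{vac}$ and $m'=o$.

**The barrier.** Fix $R>0$ with $\overline B(x_0,R)\subset\{r_2<|x|<r_*\}$. Put
$$\varphi(x)=\frac{\log(|x|/r_*)+\gamma\log(2r_3/|x-x_0|)}{\log(r_*/r_2)} .$$
Choose $\gamma\in(0,1)$ so small that $\varphi<0$ on $\partial B(x_0,R)$. Then choose $r_0<R/2$ so small that $\varphi\ge1$ on $\partial B(x_0,2r_0)$. These choices depend only on $r_2,r_3,|x_0|$. Note that $\varphi>-1$ on $\Gamma_2$ and $\varphi>1$ on $\Gamma_3$.

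Write $Y=x/|x|^2$ and $Y_0=(x-x_0)/|x-x_0|^2$. Up to a positive constant factor, $\nabla\varphi=Y-\gamma Y_0$. So the only critical point is $x_c=x_0/(1-\gamma)$.

Take a 2-plane containing $\nabla\varphi$, and let $\perp$ denote the component normal to it. Then $Y^\perp=\gamma Y_0^\perp$. Up to the same factor, the trace of $\varphi''$ on this plane is
$$2|Y^\perp|^2-2\gamma|Y_0^\perp|^2=2(\gamma^2-\gamma)|Y_0^\perp|^2\le0 .$$
Consider any compact set avoiding $0$ and $x_0$. For small $\epsilon>0$, the function $\varphi_\epsilon=\varphi-\epsilon\varphi^2$ satisfies the hypothesis of Lemma 6 at every point of that set other than $x_c$.

**Comparison.** Take an admissible sequence, and let $g$ be the growth function of $z$ in $\Omega_3\setminus\overline D$. There $z$ solves the Helmholtz equation. By (4), $g\le1$, and $g=-1$ in $\Omega_2$.

Choose $r_2'$ and $r_3'$ slightly smaller than $r_2$ and $r_3$. Then $g\le\varphi$ on the boundary of
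$$G=\{r_2'<|x|<r_3'\}\setminus\overline B(x_0,2r_0).$$
We claim that $g\le\varphi$ in $G$.

Suppose not, and fix a small $\epsilon>0$. For all small $\xi\in\mathbb R^d$, the function $g-\varphi_\epsilon(\cdot-\xi)$ attains its maximum over $\overline G$ at an interior point. By Lemma 6 that point is $x_c+\xi$. Hence
$$g(x)-g(x_c+\xi)\le\varphi_\epsilon(x-\xi)-\varphi_\epsilon(x_c)\le C|x-x_c-\xi|^2 .$$
So $g$ is constant near $x_c$. Taking $\xi=0$, we see that $\varphi$ has a local minimum at $x_c$. This is impossible, because $\varphi$ restricts to a nonconstant harmonic function on any plane through $0$ and $x_0$. The claim follows.

**Conclusion.** We now have $g\le\varphi<0$ near $\partial B(x_0,R)$. Choose $\chi$ in (6) with $\nabla\chi$ supported there. Then
$$\|s-\chi z\|_\Omega\to0 .$$
Hence $u=U+\zeta+s\to\tau U[\mathrm{vac}]$ outside $\Omega_3$.

Since $U$ solves the Helmholtz equation near $\operatorname{supp}\chi$, we have $E(\chi z,U)=0$. Therefore
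$$T(h,U)=-E(s,U)=-E(s-\chi z,U)\to0 .$$
Also $T(h,h)=c(v,v)+E(s,s)$, so $\operatorname{Im}T(h,h)=\operatorname{Im}t(s,s)\le0$. Lemma 1 now gives $\delta^{1/2}\|u\|_\Omega\to0$ for every admissible sequence.

Finally, apply the normalization argument at the end of Proposition 3 with $X=\delta^{1/2}\|u\|_\Omega$. It shows that (1) is uniquely solvable for small $\delta$, and that for a fixed source every sequence $u_{\delta_n}$ with $\delta_n\to0$ is admissible. So the device acts as $\mathrm{vac}$. ∎

## 8. What remains open

In two dimensions, under (J), the only undecided case is that of a shell containing an anti-object when $\min\lambda=0$. In three dimensions the criterion is sharp only for solids of revolution, without an anti-object and away from the borderline. I do not know whether the zero–one law holds for large bodies without (J). Bodies touching $\Gamma_2$ or $\Gamma_3$, and Maxwell's equations, are not treated here.
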